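\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\dfin}{d_{\mathrm{fin}}}

\title{On the non-reflection part of centralizers in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be any reflection subgroup of any Coxeter group, with no restriction on ranks.
The centralizer of $R$ is built from the center of $R$, a Coxeter group, an elementary abelian $2$-group and a torsion-free group $Y_R$.
We attach a weight $0$, $1$ or $2$ to each irreducible component of $R$ and prove that, when the total weight $d$ is finite, $Y_R$ is an iterated semidirect product of $d$ free groups.
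The number $d$ is best possible for every type of $R$.
For a single reflection this is Brink's theorem.
For parabolic subgroups it strengthens both Nuida's decomposition of the centralizer and Allcock's bound on cohomological dimension.
\end{abstract}

\section{Introduction}

\subsection{Background and summary of the results}
\label{sec:summary}

A Coxeter system $(W,S)$ consists of a group $W$ and a generating set $S$ of involutions, such that the relations $(st)^{m_{s,t}}=1$ present $W$, where $m_{s,t}$ is the order of $st$.
The conjugates of elements of $S$ are the reflections, and a subgroup generated by reflections is a reflection subgroup.
The basic examples are the subgroups $W_I=\langle I\rangle$, $I\subseteq S$, and their conjugates, which are called parabolic.

Brink \cite{Bri} proved that the centralizer of a reflection is the semidirect product of a Coxeter group by a free group.
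For an arbitrary $I\subseteq S$, Nuida \cite{Nui} obtained a decomposition
\[
Z_W(W_I)=Z(W_I)\times(W^{\perp I}\rtimes B_I),
\]
in which $W^{\perp I}$ is a reflection subgroup and $B_I$ is an extension of a group $Y_I$ by an elementary abelian $2$-group.
The group $Y_I$ takes the place of Brink's free group.
Nuida showed that it is torsion-free and is the fundamental group of an explicit $2$-complex.
It need not be free; as we shall see, it can be any finitely generated right-angled Artin group.

We show that $Y_I$ is nevertheless always assembled from free groups, we find the number of free groups needed, and we remove the assumption that the subgroup is parabolic.
Give each irreducible Coxeter group a \emph{weight} as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
weight & finite types & infinite types\\ \hline
$2$ & $A_n$ ($n\geq2$), $D_4$ & $\widetilde A_n$ ($n\geq2$), $\widetilde D_4$\\
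$1$ & $A_1$, $D_n$ ($n\geq5$), $E_6$, $I_2(5)$ & $\widetilde A_1$, $\widetilde D_n$ ($n\geq5$), $\widetilde E_6$\\
$0$ & all others & all others
\end{tabular}
\end{center}
For a reflection subgroup $R$, let $d(R)$ be the sum of the weights of its irreducible components, and let $\dfin(R)$ be the sum over the finite components only.
Put $d=\dfin(R)$ if $R$ is parabolic, and $d=d(R)$ otherwise.
Our main result (Theorems \ref{thm:series} and \ref{thm:centralizer}) is that
\[
Z_W(R)=Z(R)\times(W^{\perp R}\rtimes B_R),
\]
where $B_R$ has a normal subgroup $Y_R$ whose quotient is an elementary abelian $2$-group, and where, if $d<\infty$,
\begin{equation}
\label{eq:main}
Y_R=\bigl(\cdots\bigl((F_1\rtimes F_2)\rtimes F_3\bigr)\cdots\bigr)\rtimes F_d
\end{equation}
for some free groups $F_1,\dots,F_d$, possibly trivial or of infinite rank.
If $d=\infty$, each finitely generated subgroup of $Y_R$ has such a decomposition of finite length.
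For every type of $R$ with $d<\infty$ there is an example with $Y_R\simeq\ZZ^d$, so the number of factors cannot be lowered (Theorem \ref{thm:sharp}).
It follows that $Y_R$ is always locally indicable, hence left-orderable.
It also follows that the centralizer of any subgroup of a finitely generated Coxeter group is virtually a semidirect product of a Coxeter group by a poly-free group.

\subsection{Related works}

Normalizers of parabolic subgroups were described by Howlett \cite{How}, Borcherds \cite{Bor}, and Brink and Howlett \cite{Bri-How}; see \cite{Dye-Gim} for recent work on the Brink--Howlett groupoid.
The closest result to ours is due to Allcock \cite[Theorem 1]{All_norm}.
Improving a bound of Borcherds, he proved that the cohomological dimension of $Y_I$ is at most $\dfin(W_I)$ when $W_I$ is finite.
The weights of the finite types are therefore his, and so is the freeness of $Y_I$ when $W_I$ is finite of total weight one.
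The decomposition (\ref{eq:main}) implies his bound.
It does not follow from that bound, since a group of cohomological dimension two need not even map onto $\ZZ$.

Brink's theorem was refined in \cite{All_refl}, and the action of $Y_I$ on the finite components of $W^{\perp I}$ was studied in \cite{Nui_fin}.
Centralizers of elements of infinite order were described by Krammer \cite{Kra} and Marquis \cite{Mar}.
Hermiller and \v Suni\'c \cite{Her-Sun} proved that a right-angled Artin group is poly-free of length at most the chromatic number of its graph; this turns out to be a special case of (\ref{eq:main}).

The semidirect product with normal factor $W^{\perp R}$ comes from Howlett's argument \cite{How}, and the new content of our theorem lies in (\ref{eq:main}).
The proof has two parts.
First, we remove the components of $R$ one at a time, much as one removes the strands of a pure braid \cite{Fad-Neu}.
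The kernel at each step is the corresponding group for one component inside another Coxeter group, which may have infinite rank even if $W$ does not.
Secondly, for a component of weight two we map Nuida's complex to a graph, and we collapse the associated covering space onto a graph.
For the types $A_3$ and $D_4$, this map folds the complex along the extra reflections considered in \cite{Bri-How,All_norm}.

\subsection{Organization of this paper}

Section \ref{sec:prelim} fixes notation and states the results that we quote.
Section \ref{sec:irreducible} treats finite irreducible parabolic subgroups, and Section \ref{sec:decomp} proves (\ref{eq:main}) in general.
Section \ref{sec:entire} returns to the entire centralizer and gives the consequences.
Section \ref{sec:examples} contains the examples, including those that show optimality.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Poly-free groups and complexes}

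A \emph{poly-free series of length $l$} of a group $G$ is a chain
\[
1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_l=G
\]
in which each $G_i/G_{i-1}$ is free, of any rank including zero.
The series is \emph{normal} if every $G_i$ is normal in $G$.
An extension with free quotient splits, so such a series amounts to a decomposition as in (\ref{eq:main}).
Intersecting a series with a subgroup gives a series of that subgroup, and lengths add in extensions.
A group with a series of length $l$ has cohomological dimension at most $l$.

We shall recognize free groups by the following collapsing argument.

\begin{lem}
\label{lem:collapse}
Let $X$ be a connected $2$-complex whose $2$-cells are attached along simple cycles.
Suppose that each $2$-cell $\sigma$ has a boundary edge $e(\sigma)$ and an integer $h(\sigma)\geq0$, such that $h(\sigma')>h(\sigma)$ for every $2$-cell $\sigma'\neq\sigma$ containing $e(\sigma)$.
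Then $\pi_1(X)$ is free.
\end{lem}

\begin{proof}
Let $X_k$ be obtained from $X$ by deleting the interiors of $\sigma$ and $e(\sigma)$ for all $\sigma$ with $h(\sigma)\geq k$.
By the hypothesis $X_k$ is a subcomplex, and if $h(\sigma)=k$, then $\sigma$ is the only $2$-cell of $X_{k+1}$ containing $e(\sigma)$.
Hence $X_{k+1}$ deformation retracts onto $X_k$.
Since $X=\bigcup_kX_k$, the group $\pi_1(X)$ is the fundamental group of the graph $X_0$.
\end{proof}

\subsection{Coxeter groups}

We refer to \cite{Hum} for the basic theory.
The set $S$ may be infinite.
Let $V$ be the geometric representation, with simple roots $\alpha_s$, invariant form $\langle\,,\,\rangle$ and root system $\Phi=\Phi^+\sqcup\Phi^-$.
The reflection along a root $\gamma$ is $s_\gamma$.
Each element of $W$ makes only finitely many positive roots negative.
For $J\subseteq S$, put $\Pi_J=\{\alpha_s\mid s\in J\}$, let $V_J$ be its span, and put $\Phi_J=\Phi\cap V_J$.
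Let $J^\perp$ be the set of elements of $S\smallsetminus J$ that commute with all of $J$.
If $W_J$ is finite, we say that $J$ is of finite type, and $w_0(J)$ denotes the longest element.

The nodes $r_1,r_2,\dots$ of a finite irreducible diagram are numbered as in \cite{Nui}.
In type $D_m$ the nodes $r_1,\dots,r_{m-2}$ form a path, and $r_{m-1},r_m$ are joined to $r_{m-2}$.
In type $E_m$ the nodes $r_1,r_3,\dots,r_m$ form a path, and $r_2$ is joined to $r_4$.

\subsubsection{Reflection subgroups}
\label{sec:reflection}

For a reflection subgroup $R$, put $\Phi_R=\{\gamma\in\Phi\mid s_\gamma\in R\}$ and $\Phi_R^+=\Phi_R\cap\Phi^+$.
The following facts are due to Deodhar \cite{Deo_refl} and Dyer \cite{Dye}; see \cite[Theorem 2.3]{Nui}.
The reflections along the indecomposable elements of $\Phi_R^+$, the \emph{simple roots} of $R$, form a Coxeter generating set $S_R$ of $R$.
The reflections of $(R,S_R)$ are the $s_\gamma$ with $\gamma\in\Phi_R$.
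For $w\in R$ and $\gamma\in\Phi_R^+$, the root $w\gamma$ is negative if and only if $ws_\gamma$ is shorter than $w$ with respect to $S_R$.

Two distinct reflections commute if and only if their roots are orthogonal.
Thus $\Phi_R$ is identified with the root system of $(R,S_R)$ in a way that respects the action of $R$, the signs and orthogonality.
We use this identification whenever a reflection subgroup serves as the ambient Coxeter group.

If $R\leq G\leq N_W(R)$, then
\begin{equation}
\label{eq:howlett}
G=R\rtimes\{g\in G\mid g\Phi_R^+=\Phi_R^+\}.
\end{equation}
Indeed, a shortest element of a coset $gR$ makes no root of $\Phi_R^+$ negative, and $1$ is the only element of $R$ with this property.

Let $\Phi^{\perp R}$ be the set of roots orthogonal to $\Phi_R$, and let $W^{\perp R}$ be the reflection subgroup with root system $\Phi^{\perp R}$.
Define
\[
C_R=\{w\in W\mid w\gamma=\gamma\mbox{ for all }\gamma\in\Phi_R\},\qquad
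Y_R=\{w\in C_R\mid w(\Phi^{\perp R})^+\subseteq\Phi^+\}.
\]
By (\ref{eq:howlett}) we have $C_R=W^{\perp R}\rtimes Y_R$.
In particular, the isomorphism type of $Y_R$ depends only on the conjugacy class of $R$.
We write $Y_R(W)$ to indicate the ambient group, and we replace the subscript or superscript $R$ by $I$ when $R=W_I$.

\begin{prop}[{\cite[Propositions 2.7 and 2.8]{Nui}}]
\label{prop:finite}
Let $R$ be a reflection subgroup.
\begin{enumerate}
\item If $R$ is finite, then the roots of some conjugate of $R$ span $V_I$ for a subset $I$ of finite type.
\item Every element of finite order in $C_R$ lies in $W^{\perp R}$.
\end{enumerate}
\end{prop}

\subsubsection{Parabolic closures}

A subset $H$ of a parabolic subgroup of finite rank lies in a unique smallest parabolic subgroup $\Pc(H)$, which has finite rank.
Every element that centralizes $H$ normalizes $\Pc(H)$.

\begin{thm}
\label{thm:closure}
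Let $J\subseteq S$ be a finite set.
\begin{enumerate}
\item {\rm(\cite{Deo_root}; see \cite[Section 3.1]{Kra})} If $J_\infty$ is the union of the components of $J$ that are not of finite type, then $N_W(W_J)\leq W_{J_\infty}\times W_{J_\infty^\perp}$.
\item {\rm(\cite[Corollary 6.3.10]{Kra})} If $W_J$ is irreducible, infinite and not affine, and $\Pc(w)=W_J$, then $\langle w\rangle$ has finite index in $Z_{W_J}(w)$.
\item {\rm(\cite[Corollary 4.3]{Cap-Fuj})} Every subgroup $H\leq W_J$ has an element $h$ such that $\Pc(h)$ has finite index in $\Pc(H)$.
\end{enumerate}
\end{thm}

\subsection{Preceding results on $Y_I$}

Let $I$ be of finite type, and list its elements as a tuple $x_I$.
For a tuple $x=(x_1,\dots,x_n)$ of distinct elements of $S$, let $[x]$ be the set of its entries.
Write $y=w\cdot x$ if $w\alpha_{x_i}=\alpha_{y_i}$ for all $i$.

The graph $\cC$ has as vertices the tuples of the form $w\cdot x_I$.
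For each vertex $x$ and each $s\notin[x]$ such that $K=[x]\cup\{s\}$ is of finite type, it has an edge $(x,s)$ from $x$ to $y=w_0(K)w_0([x])\cdot x$.
This edge represents the element $w_0(K)w_0([x])$, and we call $K$ its \emph{support}.
Its reverse is the edge at $y$ with the same support.
If $s\in[x]^\perp$, then the edge is a loop.

For $K\subseteq S$, let $\cC(K)$ consist of the vertices $x$ with $[x]\subseteq K$ and the edges with support in $K$.
If $K$ is of finite type and $|K|=|I|+2$, then each component of $\cC(K)$ without loops is a cycle.
The complex $\cY$ is obtained from $\cC$ by deleting all loops and attaching one $2$-cell along each such cycle; we call $K$ the \emph{support} of that $2$-cell.
Note that a $2$-cell is determined by its support and any one of its vertices.

For vertices $x,y$, let $Y_{y,x}$ be the set of $w\in W$ with $y=w\cdot x$ and $w(\Phi^{\perp[x]})^+\subseteq\Phi^+$.

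\begin{thm}[{\cite[Theorems 4.6 and 4.10]{Nui}}]
\label{thm:nuida}
Let $I$ be of finite type.
\begin{enumerate}
\item The component of $x$ in $\cC(K)$ has no loop if and only if no root of $\Phi_K$ is orthogonal to $\Pi_{[x]}$.
\item The complex $\cY$ is connected, and multiplication along paths identifies its fundamental groupoid with $\{Y_{y,x}\}$.
In particular, $Y_I\simeq\pi_1(\cY;x_I)$.
\end{enumerate}
\end{thm}

\section{The complex $\cY$ for an irreducible subset}
\label{sec:irreducible}

Throughout this section $I$ is irreducible and of finite type, and $n=|I|$.
In type $A_n$ we list $I$ in the order of its diagram, so every vertex of $\cY$ is a path listed in order.

\subsection{The edges and the $2$-cells}

The next lemma is a form of the case analysis in \cite[Lemma 2]{All_norm}.
We include a proof because we need the exact list.

\begin{lem}
\label{lem:cells}
Let $x$ be a vertex of a $2$-cell of $\cY$ with support $K$.
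Then one of the following holds.
\begin{enumerate}
\item $I$ is of type $A_n$ with $n\geq2$, $K$ is of type $D_{n+2}$, and $[x]$ does not contain both $r_{n+1}$ and $r_{n+2}$.
\item $I$ is of type $D_4$ and $K$ is of type $E_6$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $J=[x]$.
No root of $\Phi_K$ is orthogonal to $\Pi_J$, by Theorem \ref{thm:nuida}(1).
So both nodes of $K\smallsetminus J$ are adjacent to $J$, and $K$ is irreducible.
The same holds if $J$ is replaced by a subset of $K$ conjugate to it in $W_K$.
In particular, we may slide a subset of type $A$ along any subdiagram of type $A$ containing it.

If $K$ is of type $A_{n+2}$, $H_3$, $H_4$ or $F_4$, then $J$ can be placed at an end of $K$, leaving a node not adjacent to $J$.
The only exception is $B_2\subset F_4$, and there a short root of $B_3\supset B_2$ is orthogonal to $\Pi_J$.
If $K$ is of type $B_{n+2}$, then $\Pi_J$ involves at most $n+1$ of the usual coordinates, so a short root is orthogonal to it.
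If $K$ is of type $D_{n+2}$ and $r_{n+1},r_{n+2}\in J$, then $r_1$ is not adjacent to $J$.

In types $E_6$, $E_7$, $E_8$ the highest root is orthogonal to all simple roots except the one at $r_2$, $r_1$, $r_8$, respectively.
So $J$ contains that node.
Since every other node is adjacent to $J$, the possibilities are $\{r_2,r_3,r_4,r_5\}$ in $E_6$, $\{r_1,r_3,r_4,r_5,r_6\}$ in $E_7$, and $\{r_3,\dots,r_8\}$ in $E_8$.
The last two can be slid off the required node.
\end{proof}

\begin{prop}
\label{prop:lowweight}
If $I$ has weight $0$, then $Y_I=1$.
If $I$ has weight $1$, then $Y_I$ is free.
\end{prop}

\begin{proof}
Suppose that $I$ has weight $0$ and that $(x,s)$ is an edge of $\cC$ with $s\notin[x]^\perp$.
Then the inclusion of $[x]$ in the support is $B_n\subset B_{n+1}$, $B_3\subset F_4$, $E_7\subset E_8$ or $H_3\subset H_4$.
In each case both longest elements are central, so the edge is a loop.
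Hence $\cY$ is a point.
If $I$ has weight $1$, then $\cY$ is a graph by Lemma \ref{lem:cells}.
\end{proof}

We now describe the $2$-cells.
In case 1 of Lemma \ref{lem:cells}, put
\[
a=(r_1,\dots,r_n),\qquad b=(r_2,\dots,r_n,r_{n+1}),\qquad b'=(r_2,\dots,r_n,r_{n+2}),
\]
and let a bar denote reversal of a tuple.
The element $w_0(A_n)$ reverses its diagram, and $w_0(D_{n+1})$ exchanges the two fork nodes exactly when $n$ is even.
Hence the boundary of the $2$-cell is the hexagon with successive vertices
\begin{equation}
\label{eq:hexagon}
a,\ b,\ \bar b,\ \bar a,\ \bar b',\ b'\quad(n\mbox{ odd}),
\qquad\qquad
a,\ b,\ \bar b',\ \bar a,\ \bar b,\ b'\quad(n\mbox{ even}).
\end{equation}
The four edges at $a$ and $\bar a$ have supports of type $A_{n+1}$ containing $r_1$.
The other two edges have support $K\smallsetminus\{r_1\}$, of type $D_{n+1}$ (where $D_3=A_3$).

In case 2 we have $[x]=\{r_2,r_3,r_4,r_5\}$.
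The edge $(x,r_1)$ exchanges the entries $r_2$ and $r_5$, and the edge $(x,r_6)$ exchanges $r_2$ and $r_3$.
So the boundary is again a hexagon, whose vertices are the six arrangements of the end nodes of $[x]$.

\subsection{The types of weight two}

An automorphism $\theta$ of $(W,S)$ acts on tuples.
If $\theta(x_I)$ is a vertex of $\cY$, then $\theta$ acts on $\cY$.
We call a subgroup $N\leq Y_I$ \emph{natural} if $u\theta(N)u^{-1}=N$ for every such $\theta$ and every $u\in Y_{x_I,\theta(x_I)}$.

\begin{thm}
\label{thm:weighttwo}
Let $I$ be of type $A_n$ with $n\geq2$, or of type $D_4$.
Then $Y_I$ has a normal subgroup $N$ such that both $N$ and $Y_I/N$ are free.
Unless $I$ is of type $A_2$, the subgroup $N$ can be chosen natural.
\end{thm}

\begin{proof}
If $\cY$ has no $2$-cell, take $N=1$.
Otherwise we construct a homomorphism from $Y_I$ to a free group and let $N$ be its kernel.
Then $Y_I/N$ is free, and we show that $N$ is free by applying Lemma \ref{lem:collapse} to the covering $X\to\cY$ with fundamental group $N$.
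Note that two $2$-cells of $X$ coincide if they share an edge and have the same image in $\cY$.

In the first two cases below, the homomorphism comes from labelling the oriented edges of $\cY$ by elements of a free group $F$ with a given basis.
Each vertex of $X$ then has a \emph{level} in $F$, which is multiplied on the right by the label when an edge is crossed.
To each $2$-cell $\sigma$ of $X$ we attach a pair of levels $\{g,gz\}$, its \emph{axis}, where $z$ is a basis element, its \emph{letter}.
Let $g_\sigma$ be the longer of $g$ and $gz$, and let $h(\sigma)$ be its word length.
The reduced word $g_\sigma$ ends in $z^{\pm1}$.
So the hypothesis of Lemma \ref{lem:collapse} holds if we can choose $e(\sigma)$ with the following property.
\begin{itemize}
\item[$(*)$] If $\sigma'\neq\sigma$ contains $e(\sigma)$, then the axis of $\sigma'$ contains $g_\sigma$, and $\sigma$ and $\sigma'$ have different letters.
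\end{itemize}

\smallskip\noindent
\emph{Type $A_n$ with $n\geq4$.}
Let $F$ have a basis element $z_L$ for each subset $L\subseteq S$ of type $D_{n+1}$.
An edge with support $L$ joins a tuple that begins with the end node of the long arm of $L$ to a tuple that ends with this node.
Label it $z_L$ in this direction, and label all other edges $1$.
In the hexagon (\ref{eq:hexagon}), put $L=K\smallsetminus\{r_1\}$.
The two edges with support $L$ have label $z_L$ from the unbarred to the barred vertices, so the boundary reads $1$.
This defines a homomorphism $Y_I\to F$.

In a lift $\sigma$ of the hexagon, the three unbarred vertices have a common level $g$, and the three barred vertices have level $gz_L$.
Take these two levels as the axis.
Let $e(\sigma)$ be one of the two edges at level $g_\sigma$ whose support has type $A_{n+1}$.
If $\sigma'$ contains $e(\sigma)$, then the axis of $\sigma'$ contains $g_\sigma$.
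If the letter of $\sigma'$ is $z_{L'}$, then its support is the union of $L'$ and the support of $e(\sigma)$.
Hence $L'=L$ forces $\sigma'=\sigma$, which proves $(*)$.
An automorphism $\theta$ permutes the $z_L$ compatibly with the labelling, so $N$ is natural.

\smallskip\noindent
\emph{Type $A_2$.}
Choose a linear order on $S$, and let $F$ have a basis element $z_s$ for each $s\in S$.
An edge whose support is of type $A_3$ joins $(s,c)$ to $(c,t)$, where $c$ is the middle node.
Label it $z_{\min(s,t)}$ in this direction, and label all other edges $1$.
Suppose that the support of a $2$-cell has branch node $c$ and end nodes $i<j<k$.
Its boundary is
\[
(j,c)\xrightarrow{z_i}(c,i)\xleftarrow{z_i}(k,c)\xrightarrow{z_j}(c,j)
\xleftarrow{z_i}(i,c)\xrightarrow{z_i}(c,k)\xleftarrow{z_j}(j,c),
\]
which reads $1$.
So we again have a homomorphism $Y_I\to F$.

In a lift $\sigma$, the vertices $(j,c)$ and $(k,c)$ have a common level $g$, and $(c,j)$ and $(c,k)$ have level $gz_j$.
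Take these two levels as the axis.
Thus the letter is given by the middle one of the three end nodes, and every vertex involving one of the two larger end nodes has its level in the axis.
Of the two edges of $\sigma$ with support $\{i,c,k\}$, let $e(\sigma)$ be the one whose endpoint involving $k$ has level $g_\sigma$.

Let $\sigma'\neq\sigma$ contain $e(\sigma)$.
Its support has branch node $c$ and end nodes $i,k,m$ with $m\neq j$, so its letter is not $z_j$.
Since $k>i$, the node $k$ is one of the two larger end nodes for $\sigma'$.
Hence the axis of $\sigma'$ contains $g_\sigma$, which proves $(*)$.

\smallskip\noindent
\emph{Types $A_3$ and $D_4$.}
Fix two positions of $x_I$ occupied by end nodes, and let $\tau$ exchange the entries of a tuple in these positions.
Call an edge a \emph{mirror} if it joins some $x$ to $\tau x$.
By the description of the hexagons, every $2$-cell contains a mirror.
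The operation $\tau$ commutes with the action of $W$, and $\cY$ is connected and contains a mirror, so $\tau$ is an automorphism of $\cY$.
It fixes no vertex, and the edges that it inverts are exactly the mirrors.

Each hexagon is preserved by $\tau$, because its support and one of its edges are preserved.
So $\tau$ acts on it as a reflection.
The hexagon therefore consists of two opposite mirrors and two paths $p$ and $\tau p$, each formed by two edges that are not mirrors.

Let $\overline{\cY}$ be the graph whose vertices are the $\tau$-orbits of vertices of $\cY$ and whose edges are the $\tau$-orbits of edges other than mirrors.
Map the $1$-skeleton of $\cY$ to $\overline{\cY}$ by contracting the mirrors.
The boundary of a hexagon goes to the image of $p$ followed by its inverse.
We obtain a homomorphism $Y_I\to\pi_1(\overline{\cY})$.
Its kernel $N$ is natural, since $\tau$ commutes with every $\theta$.

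The map lifts to a map $f$ from the $1$-skeleton of $X$ to the universal covering tree $T$ of $\overline{\cY}$.
At each vertex of $X$, the map $f$ is injective on the outgoing edges that are not mirrors.
Let $\mathcal{M}$ be the graph whose vertices are the mirrors of $X$, with one edge for each $2$-cell of $X$, joining its two mirrors.
Then $f$ sends each edge of $\mathcal{M}$ to a non-backtracking path of length two in $T$.
A $2$-cell containing a given mirror is determined by its other edge at a chosen endpoint of that mirror.
Hence distinct edges of $\mathcal{M}$ at a vertex go to paths with distinct first edges.
So non-backtracking paths in $\mathcal{M}$ go to non-backtracking paths in $T$, and $\mathcal{M}$ is a forest.

Choose a base vertex in each tree of $\mathcal{M}$.
Let $e(\sigma)$ be the mirror of $\sigma$ that is farther from the base vertex, and let $h(\sigma)$ be its distance from the base vertex.
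Every other $2$-cell containing $e(\sigma)$ has $h$ equal to $h(\sigma)+1$.
Thus Lemma \ref{lem:collapse} applies in this case as well.
\end{proof}

\section{The decomposition of $Y_R$}
\label{sec:decomp}

\subsection{Irreducible reflection subgroups}

\begin{lem}
\label{lem:infinite}
Let $R$ be an infinite irreducible reflection subgroup with $Y_R\neq1$.
Then $R$ lies in an irreducible affine parabolic subgroup.
\end{lem}

\begin{proof}
Take $w\in C_R\smallsetminus W^{\perp R}$.
After conjugating $w$ and $R$, we may assume that $\Pc(w)=W_J$.
Let $J_1,\dots,J_k$ be the components of $J$ not of finite type, with union $J_\infty$.
Write $w=w_1\cdots w_kw'$, where $w_i\in W_{J_i}$ and $w'$ lies in the finite group $W_{J\smallsetminus J_\infty}$.
Since $R$ centralizes $w$, Theorem \ref{thm:closure}(1) gives
\[
R\leq W_{J_1}\times\dots\times W_{J_k}\times W_{J_\infty^\perp}.
\]
Each reflection of this product lies in one factor, so the irreducible group $R$ lies in one factor.

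Suppose that $R\leq W_{J_\infty^\perp}$.
Then every $w_i$ lies in $W^{\perp R}$, so $w'\in C_R$.
Proposition \ref{prop:finite}(2) gives $w'\in W^{\perp R}$, contrary to the choice of $w$.

Hence $R\leq W_{J_i}$ for some $i$.
Now $R$ centralizes $w_i$, and $\Pc(w_i)=W_{J_i}$.
If $W_{J_i}$ were not affine, then $R\cap\langle w_i\rangle$ would be a central subgroup of finite index in $R$, by Theorem \ref{thm:closure}(2).
This is impossible, as an infinite irreducible Coxeter group has trivial center.
\end{proof}

\begin{prop}
\label{prop:irreducible}
If $R$ is an irreducible reflection subgroup, then $Y_R$ has a poly-free series of length $d(R)$.
If $R$ is moreover infinite and parabolic, then $Y_R=1$.
\end{prop}

\begin{proof}
Suppose first that $R$ is finite.
By Proposition \ref{prop:finite}(1) we may assume that $\Phi_R$ spans $V_I$, where $I$ is of finite type.
Then $I$ is irreducible and $Y_R=Y_I$.
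If $I$ has weight $0$, then $Y_R=1$ by Proposition \ref{prop:lowweight}.
Otherwise $R=W_I$, because the root systems $A_n$, $D_n$, $E_6$ and $I_2(5)$ have no proper irreducible subsystem of full rank.
Then Proposition \ref{prop:lowweight} and Theorem \ref{thm:weighttwo} give the claim.

Now let $R$ be infinite.
By Lemma \ref{lem:infinite} we may assume that $R\leq W_J$, where $W_J$ is irreducible and affine.
All proper parabolic subgroups of $W_J$ are finite, so $\Pc(R)=W_J$.
By Theorem \ref{thm:closure}(1) we have $C_R\leq W_J\times W_{J^\perp}$, and $W_{J^\perp}\leq W^{\perp R}$.
Therefore $Y_R=Y_R(W_J)$.
If $R$ is parabolic, then $R=W_J$ and this group is trivial.

In general, the form is positive semidefinite on $V_J$, so $R$ is of affine type, say $\widetilde X$.
Deleting a special node of its diagram gives a finite irreducible reflection subgroup $R_0$ of type $X$, and $d(R_0)=d(R)$.
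A combination $\delta$ of the simple roots of $R$ with positive coefficients lies in the radical of $V_J$, and $\Phi_R$ is contained in the span of $\Phi_{R_0}$ and $\delta$.
The vector $\delta$ is fixed by $W_J$ and is orthogonal to $\Phi_J$.
Hence $Y_R(W_J)=Y_{R_0}(W_J)$, and the finite case applies.
\end{proof}

\subsection{Removing a component}

\begin{prop}
\label{prop:exact}
Let $R=R'\times R''$, where $R'$ and $R''$ are products of irreducible components of the reflection subgroup $R$.
Put $W'=W^{\perp R'}$.
\begin{enumerate}
\item There is an exact sequence
\[
1\longrightarrow Y_{R''}(W')\longrightarrow Y_R(W)\longrightarrow Y_{R'}(W).
\]
\item Suppose that $R''=W_J$ with $J\subseteq S$.
Then $J$ is a subset of the Coxeter generating set of $W'$.
If $J$ is irreducible and of finite type, then every natural subgroup of $Y_J(W')$ is normal in $Y_R(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
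We have $R''\leq W'$ and $Y_R\leq C_{R'}=W'\rtimes Y_{R'}$.
The projection to $Y_{R'}$ gives the second map, and its kernel is $Y_R\cap W'$.
Every element of $W'$ fixes $\Phi_{R'}$ pointwise, and $\Phi^{\perp R}$ is the set of roots of $W'$ orthogonal to $\Phi_{R''}$.
So $Y_R\cap W'$ consists of the elements of $W'$ that fix $\Phi_{R''}$ pointwise and keep positive all positive roots of $W'$ orthogonal to $\Phi_{R''}$.
By the identification in Section \ref{sec:reflection}, this group is $Y_{R''}(W')$.

For the second claim, the roots in $\Pi_J$ are indecomposable in $\Phi^+$, so they are simple roots of $W'$.
Let $g\in Y_R$, and write $g=uy$ with $u\in W'$ and $y\in Y_{R'}$.
The element $y$ permutes the simple roots of $W'$, so conjugation by $y$ is an automorphism $\theta$ of the Coxeter system of $W'$.
We have $y\cdot x_J=\theta(x_J)$, and hence $u\cdot\theta(x_J)=x_J$.
Moreover, $y^{-1}$ maps the positive roots of $W'$ orthogonal to $y\Pi_J$ onto $(\Phi^{\perp R})^+$, which $g$ preserves.
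Thus $u=gy^{-1}$ lies in the set $Y_{x_J,\theta(x_J)}$ formed in $W'$.
For a natural subgroup $N$ we conclude that $gNg^{-1}=u\theta(N)u^{-1}=N$.
\end{proof}

\begin{lem}
\label{lem:local}
Every finitely generated subgroup of $Y_R$ lies in $Y_{R'}$ for a product $R'$ of finitely many components of $R$.
\end{lem}

\begin{proof}
Only finitely many positive roots are made negative by one of the generators, and none of these roots lies in $\Phi^{\perp R}$.
For each of them, choose a component of $R$ to which it is not orthogonal.
The product $R'$ of the chosen components has the required property.
\end{proof}

\subsection{The poly-free series}

\begin{thm}
\label{thm:series}
Let $R$ be a reflection subgroup of a Coxeter group $W$.
Put $d=\dfin(R)$ if $R$ is parabolic, and $d=d(R)$ otherwise.
\begin{enumerate}
\item If $d<\infty$, then $Y_R$ has a poly-free series of length $d$.
\item If $d<\infty$ and $R$ is parabolic with at most one component of type $A_2$, then this series can be chosen normal.
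\item In all cases, every finitely generated subgroup of $Y_R$ has a poly-free series.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is parabolic, we may assume that $R=W_I$.
Suppose first that $R$ has finitely many components.
Apply Proposition \ref{prop:exact} with $R''$ a single component.
By Proposition \ref{prop:irreducible}, applied in $W'$, the kernel has a poly-free series of length $d(R'')$.
In the parabolic case $R''$ is parabolic in $W'$, so the kernel is trivial if $R''$ is infinite.
Induction on the number of components proves claim 1 for such $R$.
Lemma \ref{lem:local} then gives claim 3 for every $R$.

Now let $R$ be arbitrary with $d<\infty$.
Let $Q_0$ be the product of the components that contribute $0$ to $d$, and let $Q_1,\dots,Q_k$ be the other components.
The case just treated and Lemma \ref{lem:local} show that $Y_{Q_0}=1$.
Adjoin $Q_1,\dots,Q_k$ one at a time.
At each step, Propositions \ref{prop:exact} and \ref{prop:irreducible} increase the length of the series by the weight of the new component.
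This proves claim 1.

For claim 2, take $Q_1$ to be the component of type $A_2$, if there is one.
At the first step the kernel is the whole group, and its series, of length at most two, is normal.
At each later step, the terms pulled back from the quotient are normal, and so is the kernel.
If the new component has weight two, the one remaining term can be chosen natural by Theorem \ref{thm:weighttwo}.
It is then normal by Proposition \ref{prop:exact}(2).
\end{proof}

\section{Description of the entire centralizer}
\label{sec:entire}

\subsection{On centralizers of reflection subgroups}

An element $w\in Z_W(R)$ sends each root of $R$ to itself or to its negative.
Two roots that are not orthogonal receive the same sign, so $w$ acts on the roots of a component $Q$ by a single sign $\varepsilon_Q(w)$.
Only finitely many of these signs are $-1$, and they belong to finite components.
Call $Q$ \emph{of $(-1)$-type} if it is finite and its longest element is central.
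Define
\[
B_R=\{w\in Z_W(R)\mid w(\Phi^{\perp R})^+\subseteq\Phi^+,\ \varepsilon_Q(w)=1\mbox{ for all $Q$ of $(-1)$-type}\}.
\]
For $R=W_I$ this is the group $B_I$ of \cite[Theorem 5.2]{Nui}.

\begin{thm}
\label{thm:centralizer}
For every reflection subgroup $R$ of a Coxeter group $W$, we have
\[
Z_W(R)=Z(R)\times(W^{\perp R}\rtimes B_R).
\]
The group $Y_R$ is normal in $B_R$, and $B_R/Y_R$ is an elementary abelian $2$-group.
If the number $d$ of Theorem \ref{thm:series} is finite, then $Y_R$ is an iterated semidirect product of $d$ free groups, as in {\rm(\ref{eq:main})}.
\end{thm}

\begin{proof}
The center $Z(R)$ is generated by the longest elements of the components of $(-1)$-type.
It is central in $Z_W(R)$, and the signs at these components map it isomorphically onto a direct sum of copies of $\{\pm1\}$.
Hence $Z_W(R)=Z(R)\times G$, where $G$ is the common kernel of those signs.
The group $G$ contains and normalizes $W^{\perp R}$, so (\ref{eq:howlett}) gives $G=W^{\perp R}\rtimes B_R$.
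The common kernel of all the $\varepsilon_Q$ on $B_R$ is $Y_R$.
The last assertion is Theorem \ref{thm:series}(1).
\end{proof}

\begin{cor}
The group $Y_R$ is locally indicable and left-orderable, and its cohomological dimension is at most $d$.
\end{cor}

\begin{proof}
A nontrivial group with a poly-free series maps onto a nontrivial free group, and hence onto $\ZZ$.
So Theorem \ref{thm:series}(3) shows that $Y_R$ is locally indicable.
Such groups are left-orderable \cite{Bur-Hal}.
The bound on the dimension follows from Theorem \ref{thm:series}(1).
\end{proof}

\subsection{On normalizers and other centralizers}

\begin{cor}
\label{cor:normalizer}
If $R$ is a finitely generated reflection subgroup, then
\[
N_W(R)=(R\times W^{\perp R})\rtimes\widetilde Y_R,
\]
where $\widetilde Y_R$ contains the poly-free group $Y_R$ as a normal subgroup of finite index.
\end{cor}

\begin{proof}
Apply (\ref{eq:howlett}) to the reflection subgroup $R\times W^{\perp R}$ of $N_W(R)$.
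The complement $\widetilde Y_R$ permutes the finitely many simple roots of $R$, and the kernel of this action is $Y_R$.
\end{proof}

A standard reduction to the parabolic closure now covers all centralizers.

\begin{cor}
Suppose that $S$ is finite.
Let $H$ be any subgroup of $W$, conjugated so that $\Pc(H)=W_J$.
Then $Z_W(H)$ has a subgroup of finite index of the form $W^{\perp J}\rtimes(\ZZ^k\times Y_J)$, and $\ZZ^k\times Y_J$ has a poly-free series of length $k+\dfin(W_J)$.
\end{cor}

\begin{proof}
We have $Z_W(H)\leq N_W(W_J)$.
By Corollary \ref{cor:normalizer}, the subgroup $Z_{W_J}(H)\times C_J$ has finite index in $Z_W(H)$.
So it suffices to show that $Z_{W_J}(H)$ is virtually $\ZZ^k$ for some $k$.
We may project $H$ to a component of $W_J$, and thus assume that $J$ is irreducible.
The claim is clear if $W_J$ is finite or affine.
Otherwise $W_J$ has no proper parabolic subgroup of finite index \cite{Deo_root}.
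Theorem \ref{thm:closure}(3) then gives $h\in H$ with $\Pc(h)=W_J$, and $Z_{W_J}(h)$ is virtually cyclic by Theorem \ref{thm:closure}(2).
\end{proof}

\section{Examples}
\label{sec:examples}

We first show that the length in Theorem \ref{thm:series} is optimal for every type.
The finite diagrams used in the proof are those listed in the remark after \cite[Lemma 2]{All_norm}.

\begin{thm}
\label{thm:sharp}
Let $R$ be the group of any Coxeter system.
\begin{enumerate}
\item If $\dfin(R)<\infty$, then $R$ occurs as a parabolic subgroup of a Coxeter group with $Y_R\simeq\ZZ^{\dfin(R)}$.
\item If $d(R)<\infty$, then $R$ occurs as a reflection subgroup of a Coxeter group with $Y_R\simeq\ZZ^{d(R)}$.
\end{enumerate}
In these examples $Y_R$ has no shorter poly-free series than the one in Theorem \ref{thm:series}.
\end{thm}

\begin{proof}
The last assertion holds because $\ZZ^d$ has cohomological dimension $d$.
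The construction of $Y_R$ is compatible with direct products, so we may assume that $R$ is irreducible.
If the required exponent is $0$, take $W=R$.

For type $I_2(5)$, let the diagram of $W$ be a path with labels $3,5,3$, and let $I$ consist of the two middle nodes.
Then $\cY$ has two vertices, two edges and no $2$-cell, so $Y_I\simeq\ZZ$.

For the other finite types of positive weight, take the inclusion $I\subset K$ given by
\[
A_1\subset A_2,\quad A_n\subset D_{n+2}\ (n\geq2),\quad D_4\subset E_6,\quad D_n\subset D_{n+1}\ (n\geq5),\quad E_6\subset E_7,
\]
with $I=\{r_1,\dots,r_n\}$ in the second case.
Then $|K\smallsetminus I|=d(W_I)$.
The component of $x_I$ in $\cC(K)$ is a hexagon or a single edge that is not a loop.
So no root of $\Phi_K$ is orthogonal to $\Pi_I$.

Let $W$ be the affine Weyl group of $\Phi_K$.
Its roots are $\alpha+m\delta$, where $\alpha\in\Phi_K$, $m\in\ZZ$ and $\delta$ is the null root.
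Hence $\Phi^{\perp I}=\emptyset$ and $Y_I=C_I$.
The linear part of an element of $C_I$ lies in $W_K$ and fixes $\Pi_I$ pointwise, so it is trivial by Proposition \ref{prop:finite}(2).
Therefore $Y_I$ is the group of translations orthogonal to $V_I$, which is free abelian of rank $|K\smallsetminus I|$.

Finally, the roots $\alpha+m\delta$ with $\alpha\in\Phi_I$ define a reflection subgroup $R$ of the corresponding affine type, and $Y_R=Y_I$.
This covers the infinite types of positive weight.
\end{proof}

The next family shows that many groups occur even when all components have type $A_1$.

\begin{prop}
\label{prop:raag}
Let $\Delta$ be a graph with a proper coloring by $k$ colors.
Then there are a Coxeter system $(W,S)$ and a set $I\subseteq S$ of $k$ commuting generators such that $Y_I$ is the right-angled Artin group of $\Delta$.
\end{prop}

\begin{proof}
Let $S$ consist of $a_1,\dots,a_k$ and of two elements $p_v,q_v$ for each vertex $v$ of $\Delta$.
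If $v$ has color $i$, let $a_i,p_v,q_v$ form a triangle with all labels $3$.
For $v\neq v'$, let the labels between $\{p_v,q_v\}$ and $\{p_{v'},q_{v'}\}$ be $2$ if $v$ and $v'$ are adjacent, and $\infty$ otherwise.
Let all remaining labels be $2$, and put $I=\{a_1,\dots,a_k\}$.

Let $\Gamma_i$ be the union of $a_i$ and the triangles through it.
The vertices of $\cY$ are the tuples of pairwise commuting nodes $x_i\in\Gamma_i$.
An edge of $\cY$ moves one entry along an edge of its graph $\Gamma_i$.
Two moves of the same entry involve a triangle or a label $\infty$, so they span no $2$-cell.
Moves $(x,s)$ and $(x,t)$ of different entries span a $2$-cell exactly when $s$ and $t$ commute, and this cell is a square.

Thus $\cY$ is the $2$-skeleton of the full subcomplex of $\Gamma_1\times\dots\times\Gamma_k$ on the above tuples.
This subcomplex is a union of tori, one for each clique of $\Delta$.
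It is a subdivision of the Salvetti complex, whose fundamental group is the right-angled Artin group of $\Delta$.
\end{proof}

For these examples, Theorem \ref{thm:series} gives a normal series of length $k$, which recovers the upper bound of \cite{Her-Sun}.
They also show that the factors in (\ref{eq:main}) cannot always be finitely generated, even for finite $S$.
Indeed, $\ZZ^2*\ZZ$ occurs with $k=2$ and has Euler characteristic $-1$, whereas an extension of two nontrivial finitely generated free groups has nonnegative Euler characteristic.

\begin{rem}
We leave two questions open.
The first is whether the series of length $d$ can always be chosen normal; in the parabolic case the only obstacle is the linear order used for type $A_2$.
The second, suggested by Proposition \ref{prop:raag}, is whether $Y_R$ always embeds in a right-angled Artin group.
\end{rem}

\end{document}
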